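\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\lSh}{\mathbf{Sh}^\diamondsuit}
\newcommand{\wSh}{\mathbf{Sh}^w}
\newcommand{\Ls}{\Lambda_\Sigma}
\newcommand{\Lp}{\Lambda_{\Sigma'}}
\newcommand{\ks}{\kappa_\Sigma}
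\newcommand{\kp}{\kappa_{\Sigma'}}
\DeclareMathOperator{\Coh}{\mathbf{coh}}
\DeclareMathOperator{\QCoh}{\mathbf{Qcoh}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of Categorical Localization for the \\ Coherent-Constructible Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the localization theorem of Ike and Kuwagaki for the coherent-constructible correspondence. Its geometric content is reduced to the fact that a ball touching a convex polyhedron from outside meets it in a single point.
\end{abstract}

\section{Introduction}
Homological mirror symmetry (\cite{Kon}) compares coherent sheaves on a variety with a Fukaya-type category of its mirror, and operations on one side should have counterparts on the other. Removing a divisor $D$ from a smooth variety $X$ amounts to taking a quotient of dg categories:
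\begin{equation}\label{loccoh}
\Coh(X\setminus D)\simeq \Coh X/\Coh_D X.
\end{equation}
The mirror of this operation was considered by Seidel (\cite{Sei}). In Sylvan's framework of partially wrapped Fukaya categories (\cite{Syl}), it is the removal of a stop.

For toric varieties, the Fukaya side has a sheaf-theoretic model due to Bondal and Fang--Liu--Treumann--Zaslow (\cite{Bon, FLTZ, Tr}). Let $M$ and $N$ be dual lattices of rank $n$, and let $p\colon M_\bR\to T^n:=M_\bR/M$ be the projection. A smooth fan $\Sigma$ in $N_\bR$, complete or not, determines a toric variety $X_\Sigma$ and a conic Lagrangian
\begin{equation}
\Ls:=\bigcup_{\sigma\in\Sigma}p(\sigma^\perp)\times(-\sigma)\subset T^n\times N_\bR=T^*T^n.
\end{equation}
There is a morphism $\ks$ from $\QCoh X_\Sigma$ to the dg category $\lSh_{\Ls}(T^n)$ of quasi-constructible sheaves microsupported in $\Ls$. The coherent-constructible correspondence (CCC) for $\Sigma$ is the following assertion.

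\begin{hypothesis}[{\cite[Conjecture~1.2]{IK}}]\label{ccc}
The morphism $\ks\colon\QCoh X_\Sigma\to\lSh_{\Ls}(T^n)$ is a quasi-equivalence.
\end{hypothesis}

The compact objects of $\lSh_{\Ls}(T^n)$ form Nadler's category $\wSh_{\Ls}(T^n)$ of wrapped constructible sheaves (\cite{Nad}). For a ray $\rho\in\Sigma$, let $\Sigma^\rho_c$ be the subfan of cones not containing $\rho$, so that $X_{\Sigma_c^\rho}$ is the complement of the toric divisor $D_\rho$. Let $\cB_\rho\subset\wSh_{\Ls}(T^n)$ be split-generated by the microlocal skyscrapers at the smooth points of $\Ls\setminus\Lambda_{\Sigma^\rho_c}$. The purpose of this paper is to reprove the following mirror of \eqref{loccoh}.

\begin{theorem}[{Ike--Kuwagaki \cite[Theorem~1.3]{IK}}]\label{intromain}
Suppose that Hypothesis~\ref{ccc} holds for $\Sigma$. Then
\begin{equation}
\wSh_{\Ls}(T^n)/\cB_\rho\simeq\wSh_{\Lambda_{\Sigma^\rho_c}}(T^n),
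\end{equation}
and the quotient morphism and the restriction of coherent sheaves form a commutative square
\begin{equation}
\vcenter{\xymatrix@C=40pt{
\Coh X_\Sigma\ar[r]^-{\ks}_-{\simeq}\ar[d]&\wSh_{\Ls}(T^n)\ar[d]\\
\Coh X_{\Sigma^\rho_c}\ar[r]^-{\kappa_{\Sigma^\rho_c}}_-{\simeq}&\wSh_{\Lambda_{\Sigma^\rho_c}}(T^n)
}}
\end{equation}
whose rows are quasi-equivalences.
\end{theorem}

The proof in \cite{IK} constructs the quotient morphism as a colimit of convolutions. It relies on the monoidality of $\ks$, the mirrors of points, a microsupport estimate for $\cHom$, and the microlocal Morse lemma. Hypothesis~\ref{ccc} has since been proved for all $\Sigma$ by Kuwagaki (\cite{Kuw}; see \cite{Zhou, She, BH} for other approaches). One can therefore also obtain Theorem~\ref{intromain} by applying the CCC to both fans and quoting stop removal for sheaves (\cite{Nad}, \cite[Section~4]{GPS}). This takes the CCC for $\Sigma^\rho_c$, which is the geometric part of the conclusion, as an input. A Floer-theoretic version is treated in \cite{HH}.

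We start from the principle that microlocalization is mirror to restriction to orbit closures. It was stated by Treumann--Zaslow (\cite[Theorem~4.2]{TZ}) and proved by Gammage--Shende (\cite{GS}). The argument closest to ours is Shende's (\cite[Section~3]{She}). He combines this principle for $\bA^n$ with stop removal and the involutivity theorem to treat open toric subvarieties of $\bA^n$. He then reaches other fans through the Cox construction and deformation invariance of sheaf categories.

Our simplification has two parts. First, by removing one cone at a time, we need the principle only for a closed orbit and a single test function. We choose the function so that its non-negative locus is a ball, and the computation becomes immediate (Lemmas~\ref{ball} and~\ref{stalk}). Second, we use this computation to close a cycle of inclusions
\begin{equation*}
\ks(j_*\QCoh X_{\Sigma^\rho_c})\subset\lSh_{\Lambda_{\Sigma^\rho_c}}(T^n)\subset\cB_\rho^\perp\subset\ks(j_*\QCoh X_{\Sigma^\rho_c}),
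\end{equation*}
where $j$ is the open inclusion. The first two inclusions come from the definitions. The cycle yields the CCC for $\Sigma^\rho_c$ and stop removal at once, so neither has to be quoted. In particular, we do not use involutivity or the theorem that microlocal stalks detect the microsupport. No convolution or deformation argument appears. Beyond the facts needed to state the theorem, the only microlocal input is the microsupport of a convex polyhedron.

Section~\ref{sec:pre} recalls the definitions and proves the elementary facts that we need. Section~\ref{sec:main} proves the theorem, with an arbitrary subfan in place of $\Sigma^\rho_c$.

\section*{Notation}
We work over $\bC$. The dg derived category of unbounded complexes of quasi-coherent sheaves on $X$ is $\QCoh X$. For a smooth variety $X$, it is compactly generated, and its compact objects form the bounded derived category $\Coh X$ (\cite{Nee2}). Functors are derived unless we say otherwise, and quotients are dg quotients (\cite{Dri}). Fans are finite and non-empty. For a cone $\sigma$, we put $R_\sigma:=\bC[\sigma^\vee\cap M]$ and $U_\sigma:=\Spec R_\sigma$. The ring $\bC[\sigma^\perp\cap M]$ is regarded as the quotient of $R_\sigma$ that defines the closed orbit $T_\sigma\subset U_\sigma$. We fix an orientation and a Euclidean norm on $M_\bR$.

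\section{Preliminaries}\label{sec:pre}

\subsection{Microlocal theory of sheaves}
Our references are \cite{KS} and, for unbounded complexes, \cite[Section~4]{GPS}. Let $F$ be a complex of sheaves on a real analytic manifold $Z$. For a real analytic function $f$ near $z\in Z$ with $f(z)=0$, we put $q:=(z;df(z))$ and
\begin{equation}
\phi_{q,f}(F):=\Gamma_{\{f\ge0\}}(F)_z.
\end{equation}
By the definition of the microsupport,
\begin{equation}\label{vanish}
q\notin\MS(F)\quad\Longrightarrow\quad\phi_{q,f}(F)\simeq0.
\end{equation}

For $x\in M_\bR$ and $\xi\in N_\bR$, we will use the test function
\begin{equation}
f_{x,\xi}(y):=-\langle y-x,\xi\rangle-|y-x|^2,
\end{equation}
whose differential at $x$ is $-\xi$. We say that $\xi$ \emph{supports} a set $P\subset M_\bR$ at $x$ if $x\in P$ and $\langle y-x,\xi\rangle\ge0$ for all $y\in P$.

\begin{lemma}\label{ball}
Let $P\subset M_\bR$ be a closed convex polyhedron with non-empty interior.
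\begin{enumerate}
\item If $\xi$ does not support $P$ at $x$, then $(x;-\xi)\notin\MS(\bC_{\Int P})$.
\item If $\xi$ supports $P$ at $x$, then $\Gamma_{\{f_{x,\xi}\ge0\}}(\bC_{\Int P}[n])_x\simeq\bC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\bC_{\Int P}[n]$ is the Verdier dual $\bD\bC_P$. The set $\MS(\bC_P)$ consists of the $(x;\xi)$ such that $\xi$ supports $P$ at $x$, and duality acts on microsupports by the antipodal map (\cite[Propositions~5.3.1 and~5.4.14]{KS}). This is (i).

In case (ii), a point $y$ in both $P$ and the closed ball $B:=\{f_{x,\xi}\ge0\}$ satisfies $0\le\langle y-x,\xi\rangle\le-|y-x|^2$. Thus $B\cap P=\{x\}$, and
\begin{equation*}
\Gamma_B(\bD\bC_P)\simeq\cHom(\bC_B,\bD\bC_P)\simeq\bD(\bC_B\otimes\bC_P)\simeq\bD\bC_{\{x\}}\simeq\bC_{\{x\}}.\qedhere
\end{equation*}
\end{proof}

\subsection{Nadler's wrapped constructible sheaves}
Let $\Lambda\subset T^*Z$ be a closed conic subanalytic Lagrangian. We recall the facts on which Nadler's definitions rest (\cite[Section~3]{Nad}, \cite[Section~4]{GPS}).

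The category $\lSh_\Lambda(Z)$ of complexes with microsupport in $\Lambda$ is closed under limits and colimits. Its objects are all quasi-constructible with respect to one stratification. Refining this to a triangulation adapted to $z$ and $\{f\ge0\}$ expresses $\phi_{q,f}$ as a finite limit of stalks. Hence $\phi_{q,f}$ preserves limits and colimits on $\lSh_\Lambda(Z)$.

Suppose that $q$ is a smooth point of $\Lambda$ and that the graph of $df$ is transverse to $\Lambda$ at $q$. Then $\phi_{q,f}$ is called a \emph{microlocal stalk}. It is corepresented by a compact object $F_{q,f}$, the \emph{microlocal skyscraper}:
\begin{equation}\label{corep}
\hom(F_{q,f},F)\simeq\phi_{q,f}(F)\qquad(F\in\lSh_\Lambda(Z)).
\end{equation}
The full subcategory of compact objects is denoted by $\wSh_\Lambda(Z)$.

\subsection{Preliminaries on CCC}

\subsubsection{Construction of $\ks$}
Let $\Sigma$ be a smooth fan. For $\sigma\in\Sigma$, we put $\Theta(\sigma):=p_!\bC_{\Int(\sigma^\vee)}[n]$, so that
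\begin{equation}\label{theta}
p^{-1}\Theta(\sigma)=\bigoplus_{m\in M}\bC_{\Int(\sigma^\vee-m)}[n]\cdot\chi^m.
\end{equation}
The ring $R_\sigma$ acts on $\Theta(\sigma)$: the monomial $\chi^u$ maps the $m$-th summand to the $(m+u)$-th through the inclusion $\sigma^\vee-m\subset\sigma^\vee-m-u$. For a face $\tau$ of $\sigma$, the inclusion $\sigma^\vee\subset\tau^\vee$ gives an $R_\sigma$-linear map $\Theta(\sigma)\to\Theta(\tau)$. If $\xi$ supports $\sigma^\vee-m$ at $x$, then $\xi$ lies in the relative interior of a face $\tau$ of $\sigma$, and $x\in\tau^\perp-m$. So Lemma~\ref{ball}(i) gives
\begin{equation}\label{sstheta}
\MS(\Theta(\sigma))\subset\Lp\quad\text{for every subfan $\Sigma'$ containing $\sigma$.}
\end{equation}

Let $v_\rho$ be the primitive generator of a ray $\rho$. For $x\in M_\bR$, consider the line bundle
\begin{equation*}
\cL_x:=\cO\Bigl(\sum_\rho\bigl(\lceil\langle x,v_\rho\rangle\rceil-1\bigr)D_\rho\Bigr).
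\end{equation*}
The monomial $\chi^m$ is a section of $\cL_x$ over $U_\sigma$ exactly when $x+m\in\Int(\sigma^\vee)$. Hence the stalk of $\Theta(\sigma)$ at $p(x)$ is $\Gamma(U_\sigma,\cL_x)[n]$, and in particular $\Theta(\sigma)$ is flat over $R_\sigma$.

Fix a total order $<$ on the set $\Sigma$. For a complex $\cG$ of quasi-coherent sheaves, $\ks(\cG)$ is the total complex of the finite \v{C}ech complex whose $r$-th term is
\begin{equation}\label{cech}
\bigoplus_{\sigma_0<\dots<\sigma_r}\Theta(\tau)\otimes_{R_\tau}\cG(U_\tau),\qquad\tau:=\sigma_0\cap\dots\cap\sigma_r.
\end{equation}
Its stalk at $p(x)$ is the shifted \v{C}ech complex of $\cL_x\otimes\cG$ for the affine cover $\{U_\sigma\}_{\sigma\in\Sigma}$. Thus we have the following formula, which goes back to Bondal (\cite{Bon}; cf.\ \cite{Zhou}):
\begin{equation}\label{bondal}
\ks(\cG)_{p(x)}\simeq\Gamma(X_\Sigma,\cL_x\otimes\cG)[n].
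\end{equation}
The dg functor $\ks$ preserves quasi-isomorphisms and direct sums. Each summand in \eqref{cech} is built from $\Theta(\tau)$ by shifts and colimits, so $\ks$ takes values in $\lSh_{\Ls}(T^n)$ by \eqref{sstheta}.

This is the morphism used in \cite{FLTZ, Tr, IK}. There, one resolves coherent sheaves by the push-forwards $\Theta'(\sigma)$ of the $\cO_{U_\sigma}$, replaces $\Theta'(\sigma)$ by $\Theta(\sigma)$, and extends by colimits. The two constructions agree because the \v{C}ech augmentation $\Theta(\sigma)\to\ks(\Theta'(\sigma))$ is compatible with monomials and with passage to faces, and is a quasi-isomorphism by \eqref{bondal}.

\subsubsection{Naturality of $\ks$}
\begin{proposition}[cf.\ \cite{FLTZ}]\label{naturality}
For a subfan $\Sigma'\subset\Sigma$ with open inclusion $j\colon X_{\Sigma'}\hookrightarrow X_\Sigma$, we have $\ks\circ j_*\simeq\kp$.
\end{proposition}
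\begin{proof}
Represent $\cG\in\QCoh X_{\Sigma'}$ by a K-injective complex. Discarding the summands of \eqref{cech} in which some $\sigma_i$ is not in $\Sigma'$ gives a natural map $\ks(j_*\cG)\to\kp(\cG)$. By \eqref{bondal}, its stalks are shifts of the maps $\Gamma(X_\Sigma,\cL_x\otimes j_*\cG)\to\Gamma(X_{\Sigma'},j^*\cL_x\otimes\cG)$. These are quasi-isomorphisms by the projection formula.
\end{proof}

\subsection{Categorical localization}
We need two standard facts. The first is a general result on compactly generated categories. We write $\cC^c$ for the compact objects of $\cC$, and $\cB^\perp$ for the full subcategory of those $F$ with $\hom(B,F)\simeq0$ for all $B\in\cB$.

\begin{proposition}[{Neeman \cite[Theorem~2.1]{Nee1}}]\label{neeman}
Let $\cC$ be a compactly generated dg category, and let $\cB\subset\cC^c$ be split-generated by a set of objects. Then the inclusion $\cB^\perp\subset\cC$ has a left adjoint $L$. It restricts to a morphism $\cC^c\to(\cB^\perp)^c$ with kernel $\cB$, and the induced morphism $\cC^c/\cB\to(\cB^\perp)^c$ is fully faithful.
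\end{proposition}

Here we have identified the quotient of $\cC$ by the cocomplete closure of $\cB$ with $\cB^\perp$, as usual. The second fact concerns local cohomology.

\begin{lemma}\label{loccohom}
Let $\sigma\neq\{0\}$ be a maximal cone of a smooth fan $\Sigma$, and let $j\colon X_{\Sigma\setminus\{\sigma\}}\hookrightarrow X_\Sigma$ be the inclusion. If $\cG\in\QCoh X_\Sigma$ satisfies $\bC[\sigma^\perp\cap M]\otimes_{R_\sigma}\Gamma(U_\sigma,\cG)\simeq0$, then $\cG\simeq j_*j^*\cG$.
\end{lemma}
\begin{proof}
Write $R_\sigma=\bC[z_1,\dots,z_k,z_{k+1}^{\pm},\dots,z_n^\pm]$, so that $\bC[\sigma^\perp\cap M]=R_\sigma/(z_1,\dots,z_k)$. The fiber of $\cG\to j_*j^*\cG$ vanishes outside $T_\sigma$. Its sections over $U_\sigma$ are given by the tensor product of $\Gamma(U_\sigma,\cG)$ with
\begin{equation*}
\bigotimes_{i=1}^k\bigl(R_\sigma\to R_\sigma[z_i^{-1}]\bigr)\simeq\colim_l R_\sigma/(z_1^l,\dots,z_k^l)[-k].
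\end{equation*}
This tensor product vanishes, since each $R_\sigma/(z_1^l,\dots,z_k^l)$ has a finite filtration with graded pieces $\bC[\sigma^\perp\cap M]$.
\end{proof}

\section{Main theorem}\label{sec:main}
Let $\Sigma$ be a smooth fan, $\Sigma'$ a subfan, and $j\colon X_{\Sigma'}\hookrightarrow X_\Sigma$ the inclusion. Let $\cB\subset\wSh_{\Ls}(T^n)$ be split-generated by the microlocal skyscrapers $F_{q,f}$ with $q\in(\Ls\setminus\Lp)_{\mathrm{reg}}$. Theorem~\ref{intromain} is the case $\Sigma'=\Sigma^\rho_c$ of the following.

\begin{theorem}\label{main}
Suppose that Hypothesis~\ref{ccc} holds for $\Sigma$. Then it holds for $\Sigma'$. The left adjoint $L$ of the inclusion $\lSh_{\Lp}(T^n)\subset\lSh_{\Ls}(T^n)$ induces a quasi-equivalence
\begin{equation}\label{quotient}
\wSh_{\Ls}(T^n)/\cB\xrightarrow{\ \simeq\ }\wSh_{\Lp}(T^n),
\end{equation}
and the following square commutes:
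\begin{equation}\label{square}
\vcenter{\xymatrix@C=40pt{
\Coh X_\Sigma\ar[r]^-{\ks}_-{\simeq}\ar[d]_{j^*}&\wSh_{\Ls}(T^n)\ar[d]^{L}\\
\Coh X_{\Sigma'}\ar[r]^-{\kp}_-{\simeq}&\wSh_{\Lp}(T^n).
}}
\end{equation}
\end{theorem}

The proof follows two lemmas, neither of which uses Hypothesis~\ref{ccc}.

We first attach a microlocal stalk to each non-zero cone $\sigma\in\Sigma$. Choose $\xi_\sigma$ in the relative interior of $\sigma$. Choose $x_\sigma\in\sigma^\perp$ outside $\tau^\perp+M$ for all $\tau\in\Sigma$ with $\tau\supsetneq\sigma$; this excludes only countably many proper affine subspaces of $\sigma^\perp$. Set
\begin{equation}
q_\sigma:=(p(x_\sigma);-\xi_\sigma),\qquad f_\sigma:=f_{x_\sigma,\xi_\sigma},\qquad\phi_\sigma:=\phi_{q_\sigma,f_\sigma},
\end{equation}
where $f_\sigma$ is viewed as a function near $p(x_\sigma)$.

Among the closed sets $p(\tau^\perp)\times(-\tau)$ with $\tau\in\Sigma$, only the one with $\tau=\sigma$ contains $q_\sigma$. Hence $q_\sigma$ does not lie on the Lagrangian of any subfan that omits $\sigma$, and near $q_\sigma$ the set $\Ls$ is the conormal bundle of $p(\sigma^\perp)$. The graph of $df_\sigma$ is transverse to this bundle, because the Hessian of $f_\sigma$ is definite on $\sigma^\perp$. So $\phi_\sigma$ is a microlocal stalk, and
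\begin{equation}\label{inB}
F_{q_\sigma,f_\sigma}\in\cB\qquad(\sigma\in\Sigma\setminus\Sigma').
\end{equation}

\begin{lemma}\label{stalk}
Let $\Delta\subset\Sigma$ be a subfan and $\sigma\ne\{0\}$ a maximal cone of $\Delta$. For $\cG\in\QCoh X_\Delta$, we have
\begin{equation}
\phi_\sigma(\kappa_\Delta(\cG))\simeq\bC[\sigma^\perp\cap M]\otimes_{R_\sigma}\Gamma(U_\sigma,\cG).
\end{equation}
\end{lemma}
\begin{proof}
Since $\sigma$ is maximal, exactly one summand of the \v{C}ech complex \eqref{cech} for $\Delta$ has $\tau=\sigma$, namely the one with $r=0$ and $\sigma_0=\sigma$. The others form a subcomplex with microsupport in $\Lambda_{\Delta\setminus\{\sigma\}}$ by \eqref{sstheta}, and $\phi_\sigma$ kills it by \eqref{vanish}. As $\phi_\sigma$ preserves colimits, we get
\begin{equation*}
\phi_\sigma(\kappa_\Delta(\cG))\simeq\phi_\sigma\bigl(\Theta(\sigma)\otimes_{R_\sigma}\cG(U_\sigma)\bigr)\simeq\phi_\sigma(\Theta(\sigma))\otimes_{R_\sigma}\Gamma(U_\sigma,\cG).
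\end{equation*}

We compute $\phi_\sigma(\Theta(\sigma))$ on $M_\bR$, one summand of \eqref{theta} at a time. The covector $\xi_\sigma$ supports $\sigma^\vee-m$ exactly at the points of $\sigma^\perp-m$, and this set contains $x_\sigma$ if and only if $m\in\sigma^\perp$. By Lemma~\ref{ball},
\begin{equation*}
\phi_\sigma(\Theta(\sigma))\simeq\bigoplus_{m\in\sigma^\perp\cap M}\bC\cdot\chi^m,
\end{equation*}
placed in degree zero. Let $u\in\sigma^\vee\cap M$ and $m\in\sigma^\perp\cap M$. If $u\in\sigma^\perp$, then $\sigma^\vee-m=\sigma^\vee-m-u$, and $\chi^u$ sends $\chi^m$ to $\chi^{m+u}$. Otherwise the $(m+u)$-th summand contributes nothing, and $\chi^u$ acts by zero. Hence $\phi_\sigma(\Theta(\sigma))\simeq\bC[\sigma^\perp\cap M]$ as an $R_\sigma$-module.
\end{proof}

\begin{lemma}\label{pushforward}
Let $\cG\in\QCoh X_\Sigma$. If $\phi_\sigma(\ks(\cG))\simeq0$ for all $\sigma\in\Sigma\setminus\Sigma'$, then $\cG\in j_*\QCoh X_{\Sigma'}$.
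\end{lemma}
\begin{proof}
Take a minimal subfan $\Delta$ with $\Sigma'\subset\Delta\subset\Sigma$ such that $\cG$ is the push-forward of some $\cG_\Delta\in\QCoh X_\Delta$. Suppose that $\Delta\ne\Sigma'$, and let $\sigma$ be maximal in $\Delta\setminus\Sigma'$. Since $\Sigma'$ is closed under taking faces, $\sigma$ is non-zero and maximal in $\Delta$. By Lemma~\ref{stalk} and Proposition~\ref{naturality},
\begin{equation*}
\bC[\sigma^\perp\cap M]\otimes_{R_\sigma}\Gamma(U_\sigma,\cG_\Delta)\simeq\phi_\sigma(\kappa_\Delta(\cG_\Delta))\simeq\phi_\sigma(\ks(\cG))\simeq0.
\end{equation*}
By Lemma~\ref{loccohom}, $\cG_\Delta$ is a push-forward from $X_{\Delta\setminus\{\sigma\}}$. This contradicts the minimality of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inside $\lSh_{\Ls}(T^n)$, we have
\begin{equation}\label{cycle}
\ks(j_*\QCoh X_{\Sigma'})\subset\lSh_{\Lp}(T^n)\subset\cB^\perp\subset\ks(j_*\QCoh X_{\Sigma'}).
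\end{equation}
The first inclusion is Proposition~\ref{naturality}, and the second follows from \eqref{vanish} and \eqref{corep}. For the third, write an object of $\cB^\perp$ as $\ks(\cG)$ by Hypothesis~\ref{ccc}, and apply \eqref{inB} and Lemma~\ref{pushforward}. So all three inclusions are equalities.

The morphism $\kp\simeq\ks\circ j_*$ is fully faithful, because $\ks$ and $j_*$ are. Its essential image is $\lSh_{\Lp}(T^n)$ by \eqref{cycle}. This is Hypothesis~\ref{ccc} for $\Sigma'$. Thus $\ks$ and $\kp$ identify $j_*$ with the inclusion $\lSh_{\Lp}(T^n)\subset\lSh_{\Ls}(T^n)$, and so they identify the left adjoints $j^*$ and $L$. Restricting to compact objects gives \eqref{square}.

Finally, $\lSh_{\Ls}(T^n)\simeq\QCoh X_\Sigma$ is compactly generated, and $\cB^\perp=\lSh_{\Lp}(T^n)$ by \eqref{cycle}. By Proposition~\ref{neeman}, $L$ induces a fully faithful morphism \eqref{quotient}. Its essential image is therefore closed under shifts and cones. By \eqref{square}, this image contains $\kp(\cG)$ for every coherent sheaf $\cG$ on $X_{\Sigma'}$, since $\cG$ extends to a coherent sheaf on $X_\Sigma$ (\cite[Exercise~II.5.15]{Har}). These objects generate $\wSh_{\Lp}(T^n)$ under shifts and cones, so \eqref{quotient} is a quasi-equivalence.
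\end{proof}

\begin{remark}
By Proposition~\ref{neeman} and \eqref{square}, $\ks^{-1}(\cB)$ is the kernel of $j^*$ on $\Coh X_\Sigma$. In particular, we recover the identification $\cB_\rho\simeq\Coh_{D_\rho}X_\Sigma$ of \cite{IK}. The cycle \eqref{cycle} also holds for the subcategory split-generated by the skyscrapers \eqref{inB} alone. Hence $\cB$ is split-generated by one microlocal skyscraper for each removed cone.
\end{remark}

\end{document}
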